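# Ultra-high energy head-on collisions without horizons or would-be horizons: light ring criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard scenario of ultra-high energy head-on collisions in a regular spacetime needs a metric that approaches an extremal black hole. Its waiting time grows in proportion to the centre of mass energy $E_{c.m.}$. We show that both restrictions can be removed. A static spherical star has arbitrarily small time-dependent perturbations in which particles falling freely from rest at infinity collide with unbounded $E_{c.m.}$ if and only if it has a light ring. In one fixed spacetime, $E_{c.m.}$ then grows exponentially with time for an open set of initial data, and debris can carry a finite fraction of it to infinity. There is no ergoregion, and the lapse stays of order unity. The exterior can be exactly Schwarzschild, and the dominant and strong energy conditions can hold everywhere. A variant of the spacetime is causally geodesically complete.

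## I. Introduction

Bañados, Silk and West found that particles colliding near an extremal black hole can have unbounded $E_{c.m.}$ [1]. Head-on versions of the effect were then found near naked singularities [2], in regular static spacetimes [3], and for charged shells [4]. Zaslavskii [5] identified their common origin. The lapse has a minimum of order $\varepsilon$, where $\varepsilon=0$ corresponds to an extremal horizon, and a collision at this minimum gives $E_{c.m.}\sim m/\varepsilon$. Later work obtained unbounded energies of debris [6,7] and extended the scenario to wormholes [8]. Other stationary mechanisms use an ergoregion, with unbounded angular momentum [9] or unbounded frame dragging [10].

The would-be horizon scenario has three drawbacks. First, each metric gives a bounded energy, so the geometry has to be tuned more finely as the desired energy grows. Second, the waiting time is proportional to $E_{c.m.}$ [5]. For Planck-scale collisions of protons near a solar-mass object it amounts to millions of years [11]. A logarithmic time is known for non-extremal black holes, but it needs a horizon and a fine-tuned particle [12]. Third, the regular static configurations of [3] violate the strong energy condition.

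The aim of this paper is to remove all three drawbacks. We allow the metric to depend weakly on time. The role of the would-be horizon then passes to a light ring, which is already present in a uniform star of radius $R<3M$. We also prove that, among small perturbations of spherical stars, a light ring is necessary.

Several ingredients are borrowed. Phase stability is the principle of the synchrotron [13]. Exponential blueshift along a periodic ray is known for moving mirrors and obstacles [14], and geodesics of unbounded speed are known on fluctuating surfaces [15]. The closest gravitational work is [16]. There a non-minimally coupled scalar field, confined by its effective mass, is blueshifted inside an oscillating star until it leaks out. Our use of recurrence in Sec. V comes from control theory [17], and the estimate in Sec. VIII is of Morawetz type [18]. To our knowledge, the resulting collision scenario and the criterion for it are new.

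## II. General formalism

We use geometric units. By a *star* we mean a smooth metric on $\mathbb R\times\mathbb R^3$,

$$ds_0^2=-N^2dt^2+\frac{dr^2}{A}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\tag{1}$$

with $N(r)>0$, $A(r)>0$, and $N<1$ for $r>0$. At infinity, $N^2$ and $A$ are both $1-2M/r+O(r^{-2})$ with $M>0$, and $N'=O(r^{-2})$. This class includes ordinary fluid stars and the regular spherical examples of [3,5]. We write $\mathbf x=(x,y,z)$ for the Cartesian coordinates associated with $(r,\theta,\phi)$.

Put $v=rN'/N$. Timelike circular orbits exist where $0<v<1$, and they have

$$E=\frac{mN}{\sqrt{1-v}},\qquad L=mr\sqrt{\frac{v}{1-v}}.\tag{2}$$

A *light ring* is a radius at which $v=1$. Since $v(0)=0$, a star with light rings has an innermost one, $r_*$. There $v'(r_*)\ge0$, and the angular velocity of light is $\Omega=N(r_*)/r_*$.

As in [3,5], the particles are test particles that do not interact with the matter of the star. Both have mass $m$, and "from rest at infinity" means that their initial energy is $E=m$. In the metric (1) such particles obey $E_{c.m.}\le 2m/\min N$. Hence time dependence cannot be avoided if a given star is to yield unbounded energies.

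We perturb only the lapse,

$$ds^2=-N^2e^{2\psi}dt^2+\frac{dr^2}{A}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\tag{3}$$

where $\psi(t,\mathbf x)$ is smooth, bounded and supported in a fixed ball $r<R_0$. Let $\|\psi\|_k$ be the supremum over spacetime of its derivatives in $(t,\mathbf x)$ of order at most $k$. Geodesics, parametrized by $t$, follow from the Hamiltonian

$$H=e^\psi H_0,\qquad H_0=N\sqrt{m^2+Ap_r^2+\frac{p_\theta^2}{r^2}+\frac{L^2}{r^2\sin^2\theta}},\tag{4}$$

with $L=p_\phi$. In particular,

$$\frac{d\ln H}{dt}=\partial_t\psi .\tag{5}$$

The metric (3) has the following properties.

(a) The coordinate speed of light is bounded above, so the slices $t=\mathrm{const}$ are Cauchy surfaces. The spacetime is globally hyperbolic and has no naked singularity.

(b) Outgoing radial null curves have $dr/dt=Ne^\psi\sqrt A\ge\mathrm{const}>0$, so there is no horizon. The vector $\partial_t$ is timelike everywhere, so there is no ergoregion.

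(c) In the frame of observers at rest, the curvature differs from that of the star by $O(\|\psi\|_2)$.

(d) Define $T_{\mu\nu}$ by the Einstein equations. Suppose that in $r\le R_0$ the star obeys the dominant and strong energy conditions strictly. That is, $T(u,u')>0$ and $\mathrm{Ric}(u,u)>0$ for all future-directed causal $u,u'$. Then, by compactness and (c), the metric (3) obeys them too when $\|\psi\|_2$ is small.

The slices have zero extrinsic curvature and unchanged intrinsic geometry. By the constraint equations, the energy density is unchanged and the momentum density vanishes. Only the stresses depend on time.

## III. Metric with a weakly pulsating light ring

We now state the results. The *mirror image* of a world line is its image under $y\to-y$.

**Theorem 1.** *Let the star have a light ring. Fix $R_0>r_*$ and $k\ge2$. For every sufficiently small $\eta>0$ there is a smooth $\psi$ supported in $r<R_0$, with $\|\psi\|_k\le C\eta$ and $C$ independent of $\eta$. It is even in $y$, zero at early times and periodic at late times, and it has the following properties.*

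*(i) Among the geodesics falling from rest at infinity there is a non-empty open set, each member of which meets its mirror image at times $t_n=n\pi/\Omega+o(1)$ with*

$$E_{c.m.}(t_n)=[K+o(1)]\,m\,e^{\pi\eta n},\qquad n\to\infty .\tag{6}$$

*The constant $K>0$ depends on the geodesic. The collisions become head-on as $n\to\infty$.*

*(ii) Let such a collision produce two particles of fixed masses. For large $n$, a product emitted within a fixed cone around the outward direction escapes to infinity with energy*

$$E_\infty=\tfrac12N(r_*)\,E_{c.m.}\,[1+O(\eta)+o(1)].\tag{7}$$

*(iii) There is another $\psi$, supported in the same ball and obeying a bound of the same form, for which the spacetime is causally geodesically complete. It contains a sequence of pairs falling from rest at infinity whose first meetings have $E_{c.m.}\to\infty$. The time from the first entry of a pair into $r<R_0$ to its meeting is $(\eta\Omega)^{-1}\ln(E_{c.m.}/m)+O(1)$.*

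**Theorem 2.** *Let the star have no light ring, and fix any $R_0$. There are constants $\delta,C>0$ with the following property. For every smooth perturbation $h_{\mu\nu}(t,\mathbf x)$ of the metric, supported in $r\le R_0$ with $\|h\|_1\le\delta$, all collisions of particles falling from rest at infinity have $E_{c.m.}\le Cm$.*

In Theorem 2 all ten components of the metric may be perturbed.

The function $\psi$ of Theorem 1 has two parts. For $t<0$ it consists of finitely many weak pulses that capture the particles (Sec. V). For $t\ge0$ it is the standing wave

$$\psi=\eta\,a(t)\,\chi(r,\theta)\left[(\cos2\phi-\cos2\Omega t)\sin2\Omega t+\frac{(r-r_*)^2}{r_*^2}\right].\tag{8}$$

Here $a(t)$ rises smoothly from $0$ for $t\le0$ to $1$ for $t\ge\pi/\Omega$. The cutoff $\chi$ equals $1$ near the circle $r=r_*$, $\theta=\pi/2$. It is even in $z$ and is supported in a thin solid torus inside $r<R_0$. The last term in (8) matters only when $v'(r_*)=0$.

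## IV. Mechanism of acceleration

For $L>0$ introduce $w_r=p_r/L$, $w_\theta=p_\theta/L$ and $\mu=m/L$. Then $H=LF$, where

$$F=Ne^\psi\sqrt{\mu^2+Aw_r^2+\frac{w_\theta^2}{r^2}+\frac1{r^2\sin^2\theta}} .$$

Hamilton's equations become a closed system for the six variables $(r,\theta,\phi,w_r,w_\theta,\mu)$:

$$
\begin{aligned}
&\dot r=\partial_{w_r}F,\qquad \dot\theta=\partial_{w_\theta}F,\qquad \dot\phi=F-w_r\partial_{w_r}F-w_\theta\partial_{w_\theta}F-\mu\,\partial_\mu F,\\
&\dot w_r=-\partial_rF-\Gamma w_r,\qquad \dot w_\theta=-\partial_\theta F-\Gamma w_\theta,\qquad \dot\mu=-\Gamma\mu .
\end{aligned}\tag{9}
$$

A dot denotes $d/dt$, and

$$\Gamma=-\partial_\phi F=\frac{d\ln L}{dt}.\tag{10}$$

The system is smooth at $\mu=0$, which represents infinite energy. It has the exact solution

$$r=r_*,\qquad\theta=\frac\pi2,\qquad\phi=\Omega t,\qquad w_r=w_\theta=\mu=0.\tag{11}$$

Indeed, $\psi$, $\partial_r\psi$, $\partial_\theta\psi$ and $(N/r)'$ all vanish on (11), for any $a(t)$.

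We show that (11) is an attractor. Let $t\ge\pi/\Omega$, and write $\varrho=r-r_*$, $\vartheta=\theta-\pi/2$, $\xi=\phi-\Omega t$. Since $(\ln(N/r))'=(v-1)/r$, we have

$$F=\Omega\,e^{\eta(\cos2\phi-\cos2\Omega t)\sin2\Omega t}\left[1+\frac12\left(\frac{r_*v'+2\eta}{r_*^2}\varrho^2+\vartheta^2+r_*^2Aw_r^2+w_\theta^2+r_*^2\mu^2\right)+\dots\right].$$

Here $v'$ and $A$ are taken at $r_*$, and the omitted terms are at least cubic in $(\varrho,\vartheta,w_r,w_\theta,\mu)$. On (11) the exponential equals $1$, and $\Gamma$ equals

$$\Gamma_0(t)=2\eta\Omega\sin^22\Omega t.\tag{12}$$

The linearization of (9) is therefore

$$\dot\xi=-\Gamma_0\xi,\qquad\dot\mu=-\Gamma_0\mu,\qquad\ddot\varrho+\Gamma_0\dot\varrho+\omega^2\varrho=0,\qquad\ddot\vartheta+\Gamma_0\dot\vartheta+\Omega^2\vartheta=0,\tag{13}$$

where $\omega^2=\Omega^2A\,(r_*v'+2\eta)>0$ is constant.

Over the period $\pi/\Omega$, both $\xi$ and $\mu$ are multiplied by $e^{-\pi\eta}$. For the radial oscillator,

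$$\frac d{dt}(\dot\varrho^2+\omega^2\varrho^2)=-2\Gamma_0\dot\varrho^2 .$$

The function $\Gamma_0$ is positive except at isolated instants, and $\dot\varrho$ cannot vanish on an interval unless $\varrho\equiv0$. So the period map strictly decreases the norm $(\dot\varrho^2+\omega^2\varrho^2)^{1/2}$ of every non-zero solution. The same argument applies to $\vartheta$. Thus all six Floquet multipliers lie strictly inside the unit circle.

By Lyapunov's theorem on stability in the first approximation, all solutions that start close enough to (11) approach it exponentially. The switch-on lasts a finite time and preserves (11). Hence there is an open neighbourhood $\mathcal N$ of the point (11) at $t=0$ such that all solutions starting in $\mathcal N$ approach (11) exponentially.

Along such a solution, $\Gamma-\Gamma_0$ is exponentially small. If $\mu>0$, integration of (10) gives

$$L(t)=[L_0+o(1)]\exp\left(\eta\Omega t-\frac\eta4\sin4\Omega t\right),\qquad L_0>0.\tag{14}$$

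The same function $\Gamma_0$ thus raises the energy, locks the phase and damps the transverse motion.

## V. Capture of particles from infinity

We must bring a particle from rest at infinity into $\mathcal N$, using perturbations with $\|\psi\|_k\le\eta$. We work in the equatorial plane. A *state* $X$ is a point of its four-dimensional phase space, and $\Phi_t$ is the flow of $H_0$. Let $U$ be the half-ball $r<R_0$, $y>0$.

### A. One pulse

Suppose that the free orbit of $X$ stays in $U$ for $0\le t\le\tau$. We claim that $X$ and $\Phi_\tau X$ have neighbourhoods $V$ and $V'$ such that any state in $V$ is carried to any state in $V'$ by a suitable $\psi$. This $\psi$ is supported in $0<t<\tau$, $r<R_0$, is even in $y$ and $z$, and has $\|\psi\|_k\le\eta$. We call it a *pulse*.

Let $\mathbf x_1(t)$ be the free orbit that starts at the given state in $V$. Let $\mathbf x_2(t)$ be the free orbit that ends at the given state in $V'$. Put $\mathbf x(t)=(1-\beta)\mathbf x_1+\beta\mathbf x_2$, where $\beta(t)$ is a fixed smooth function equal to $0$ near $t=0$ and to $1$ near $t=\tau$.

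As $V$ and $V'$ shrink, $\mathbf x(t)$ tends to the orbit of $X$ with all derivatives, so it is timelike. Define $\mathbf p(t)$ by $\dot{\mathbf x}=\partial H_0/\partial\mathbf p$, and put

$$\mathbf f(t)=\frac1{H_0}\left(\dot{\mathbf p}+\frac{\partial H_0}{\partial\mathbf x}\right).$$

This vector vanishes near both ends of the interval, has $f_z=0$, and tends to zero with all derivatives as $V$ and $V'$ shrink.

Take a fixed cutoff $\chi_U$ that is supported in $U$, is even in $z$ and equals $1$ near the arc of $X$. Set

$$\psi=-\chi_U(\mathbf x)\,\mathbf f(t)\cdot(\mathbf x-\mathbf x(t))+\text{mirror image}.\tag{15}$$

On the curve, $\psi=0$ and $\partial\psi/\partial\mathbf x=-\mathbf f$. Hence the curve solves Hamilton's equations for $H=e^\psi H_0$, so it is a geodesic of (3). For small $V$ and $V'$ we have $\|\psi\|_k\le\eta$, which proves the claim.

### B. Recurrence

Write $X\to X'$ if finitely many successive pulses and free arcs carry $X$ to $X'$. This relation is transitive because the star is static. The pulses do not overlap in time, so their sum also has $\|\psi\|_k\le\eta$.

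A state $X$ is *non-wandering* if every neighbourhood $W$ of $X$ intersects $\Phi_tW$ for some arbitrarily large $t$. Let $X$ be non-wandering and located in $U$. We show that it has a neighbourhood $V$ in which $X'\to X''$ for all $X',X''\in V$.

Choose $\tau$ so that the orbit of $X$ stays in $U$ for $|t|\le\tau$. By Sec. V A there are neighbourhoods $V$ of $X$ and $V_\pm$ of $\Phi_{\pm\tau}X$ such that one pulse leads from any state in $V$ to any state in $V_+$, and from any state in $V_-$ to any state in $V$. Put $W=\Phi_{-\tau}V_+\cap\Phi_\tau V_-$. There are $Y\in W$ and $t>2\tau$ with $\Phi_tY\in W$. Then

$$X'\to\Phi_\tau Y\to\Phi_{t-\tau}Y\to X'',$$

where the middle step is free motion.

It follows that any two states in a connected set of non-wandering states located in $U$ can be joined in this way. Indeed, the classes of mutually reachable states are relatively open and disjoint, so there is only one class.

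### C. From infinity to the light ring

Let $r_a$ be the largest zero of $N'$ in $[0,r_*)$. It exists because $N'(0)=0$ and $N'(r_*)>0$. On $(r_a,r_*)$ we have $0<v<1$. Also $N(r_a)<N(r_*)<1$.

Let $S$ be the union of two sets of states:

1. all states located in $U$ with $H_0<m$;
2. the states of the circular orbits (2) with $r_a<r<r_*$ and $L>0$, taken at $\phi=\pi/2$.

For $E<m$, the set $\{H_0<E\}$ is open, invariant and bounded. By the Poincaré recurrence theorem, the states of the first set are non-wandering. Those of the second set are periodic.

The first set is connected, since above each point of the equatorial half-disc it is a convex set of momenta containing zero. The second set is a curve. It meets the first set, because (2) gives $E\to mN(r_a)<m$ as $r\to r_a$. So $S$ is connected, and any two of its states can be joined.

Now drop a particle from rest at infinity along the positive $y$ axis. Once it is in $U$, one pulse lowers $H_0$ below $m$ and so brings it into $S$. Further pulses bring it to the circular orbit of any chosen radius $r_1\in(r_a,r_*)$. Let it move freely to $\phi=0$, and take that moment as $t=0$. By (2), $\mu\to0$ as $r_1\to r_*$. So, for $r_1$ close enough to $r_*$, the state at $t=0$ lies in $\mathcal N$.

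These pulses and the wave (8) define $\psi$. It is even in $y$ and $z$. We denote the equatorial geodesic just constructed by $\gamma_0$.

Only a finite time elapses between the first entry of $\gamma_0$ into $r<R_0$ and $t=0$. By continuous dependence on initial data, all nearby geodesics, equatorial or not, also arrive in $\mathcal N$. Those with $H_0=m$ at entry come from rest at infinity. Indeed, their total angular momentum $J$ is small, so $N^2(m^2+J^2/r^2)<m^2$ for all $r\ge R_0$ and there is no turning point. These geodesics form the open set of Theorem 1.

## VI. Collision and escape of products

Take any geodesic of this set. Its mirror image is also a geodesic falling from rest at infinity. The two meet whenever $\phi=n\pi$, which happens at $t_n=n\pi/\Omega+o(1)$. Their momenta there are $(p_r,p_\theta,L)$ and $(p_r,p_\theta,-L)$, so

$$E_{c.m.}^2=4\left(m^2+\frac{L^2}{r^2\sin^2\theta}\right).\tag{16}$$

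With (14) this gives (6). Since $w_r,w_\theta\to0$, the momenta become opposite. This proves part (i).

Consider now the products. The velocity of the centre of mass frame relative to the observer at rest tends to zero together with $w_r$ and $w_\theta$. So each product has local energy $\frac12E_{c.m.}[1+o(1)]$, and its direction in the two frames agrees up to $o(1)$. Its initial value of $H$ is $\frac12N(r_*)E_{c.m.}[1+o(1)]$.

Put $b_c=\min_{r\ge r_*}(r/N)$, and fix $\alpha_0\in(0,\pi/2)$ with $\sin\alpha_0<\Omega b_c$. In the unperturbed star, a light ray that leaves $r_*$ at an angle $\alpha\le\alpha_0$ to the outward direction has impact parameter $\sin\alpha/\Omega<b_c$. Such rays form a compact family, and they cross $r=R_0$ transversally within a bounded time.

The equations of motion for position, direction of momentum and ratio of mass to momentum are smooth up to zero mass. The perturbation changes them by $O(\eta)$. So, for small $\eta$ and large $n$, a product with $\alpha\le\alpha_0$ also crosses $r=R_0$ outwards within a bounded time. Its ratio $J/E$ there is below $b_c$ by a fixed margin, and its mass $m'$ satisfies $m'/E=o(1)$.

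Outside the ball, $E$ and $J$ are conserved and $N^2(m'^2+J^2/r^2)<E^2$. Hence the product escapes. By (5), its energy has changed on the way by a factor $1+O(\eta)$. This proves (7) and part (ii).

## VII. Geodesically complete spacetime

The example above has two features that one may wish to avoid. The mirror pair meets many times before reaching a high energy. Also, a particle accelerated forever according to (14) has finite total proper time, although it reaches $t=\infty$. We now remove both features.

### A. First meeting

We take as the partner the image under the half-turn $(x,y,z)\to(x,-y,-z)$, which also preserves $\psi$. A particle meets this partner only when it is on the $x$ axis.

Fix a large odd $n$. The geodesic $\gamma_0$ crosses the plane $y=0$ transversally, since by symmetry a geodesic tangent to that plane would never leave it. So there are finitely many crossings up to and including the one at $\phi=(n-1)\pi$.

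Change the values of $z$ and $p_z$ at entry into the ball, keeping $H_0=m$. To first order, $z$ at each crossing is a linear function of these two increments. This function is non-zero, because the linearized vertical flow is invertible. Choose the increments off the finitely many lines where these functions vanish, and as small as we like. Then $z\neq0$ at all these crossings. Before entry the new geodesic stays in $y>0$, because its angular momentum is small. So the pair has not yet met.

Between $\phi=(n-1)\pi$ and $\phi=n\pi$ the particle moves in $y>0$. Add to $\psi$ the term

$$s\,\zeta\!\left(t-\frac{(2n-1)\pi}{2\Omega}\right)z\,\chi_1(\mathbf x)+\text{half-turn image}.\tag{17}$$

Here $s$ is a parameter and $\zeta\ge0$ is a fixed narrow bump centred at zero. The cutoff $\chi_1$ is supported in $U$ and equals $1$ near the point $(0,r_*,0)$.

Let $D$ be the deviation of the particle from (11) at $t=(n-1)\pi/\Omega$. The value of $\vartheta$ at $\phi=n\pi$ is a smooth function $\Theta(s,D)$. By periodicity it is the same function for all large odd $n$, and $\Theta(0,0)=0$.

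The term (17) adds the source $\Omega^2r_*s\,\zeta$ to the last equation of (13). Hence

$$\partial_s\Theta(0,0)=\Omega r_*\int\zeta(t)\cos\Omega t\,dt+O(\eta)\ne0 .$$

We have $D\to0$ as $n\to\infty$. By the implicit function theorem there are values $s_n\to0$ for which $\Theta=0$.

With $s=s_n$, the pair meets for the first time at $\phi=n\pi$. The momenta are $(p_r,p_\theta,L)$ and $(p_r,-p_\theta,-L)$. Hence $E_{c.m.}^2=4[m^2+(p_\theta^2+L^2)/r^2]$, and (6) holds again. The time since entry is $n\pi/\Omega+O(1)$, as stated in part (iii).

### B. Completeness

Switch the wave off smoothly a fixed time after this meeting. We obtain a perturbation of finite duration with norm at most $C\eta$. Place these blocks, for all large odd $n$, one after another, with static intervals between them. Make each interval long enough for the next pair to enter the ball only after the previous block has ended.

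Let $T_j$ be the total duration of the first $j$ blocks. Require also that the following static interval last at least $Me^{C\eta T_j}$. By (5), during this interval any causal geodesic has $H\le H_{\rm in}e^{C\eta T_j}$, where $H_{\rm in}$ is its energy before the first block. Its affine parameter $\sigma$ obeys

$$d\sigma=\frac{N^2e^{2\psi}}{H}\,dt .$$

So every static interval contributes at least $M(\min N)^2/H_{\rm in}$ to $\sigma$, and the geodesic is future complete. It is past complete because the metric is static at early times. This proves part (iii) and completes the proof of Theorem 1.

## VIII. Stars without light rings

We now prove Theorem 2. Here $v<1$ everywhere and $v\to0$ at infinity, so

$$\kappa=\inf_r\sqrt A\,(1-v)>0 .$$

Consider $Q=r\sqrt A\,p_r$, which is smooth also at the centre. It obeys $|Q|\le (r/N)H_0$. A direct calculation from (4) gives the Poisson bracket

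$$\{Q,H_0\}=\sqrt A\left[(1-v)H_0-\frac{m^2N^2}{H_0}\right].\tag{18}$$

For small $\delta$, the Hamiltonian of the perturbed metric is $H_0+H_1$. The function $H_1$ vanishes outside the ball. It is homogeneous of degree one in $(\mathbf p,m)$, and its first derivatives in $\mathbf x$ and $\mathbf p$ are $O(\delta)$ on the sphere $|\mathbf p|^2+m^2=1$. Therefore

$$|\dot H_0|\le C_1\delta H_0,\qquad|\dot Q-\{Q,H_0\}|\le C_1\delta H_0,\tag{19}$$

where $C_1$ depends only on the star and $R_0$.

Choose $E_1>m$, a fixed multiple of $m$, with $E_1^2\ge4m^2\kappa^{-1}\sup(\sqrt AN^2)$. Let $C_1\delta\le\kappa/4$. Then (18) and (19) give

$$\dot Q\ge\tfrac12\kappa H_0\qquad\text{whenever }H_0\ge E_1.\tag{20}$$

Suppose that a particle from rest at infinity reaches $H_0=E_2>E_1$ at time $t_2$. Since $H_0$ is constant outside the ball, we may assume that the particle is in the ball at $t_2$. Let $t_1<t_2$ be the last time at which $H_0=E_1$. The particle is in the ball at $t_1$ too. Put $B=\max_{r\le R_0}(r/N)$. From (19) and (20),

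$$E_2-E_1\le C_1\delta\int_{t_1}^{t_2}H_0\,dt\le\frac{2C_1\delta}{\kappa}\,[Q(t_2)-Q(t_1)]\le\frac{2C_1B\delta}{\kappa}\,(E_2+E_1).$$

If $2C_1B\delta/\kappa\le1/3$, then $E_2\le2E_1$.

Finally, $E_{c.m.}$ does not exceed the sum of the energies measured by the observer normal to the slice. Each of these energies is at most a fixed multiple of $H_0$. This proves Theorem 2.

## IX. Time before collision

The first inequality in (19) holds for any star, with or without a light ring. It gives

$$E_{c.m.}\le Cm\,e^{C_1\|h\|_1\Delta t},$$

where $\Delta t$ is the time since the first of the two particles entered the ball. So the exponential law (6), with a rate proportional to the amplitude, is optimal up to a constant factor in the rate.

By contrast, no static metric with bounded tidal forces can improve on the linear law of [5]. Consider any static spacetime with complete slices and lapse $N>0$, not necessarily spherical. Assume that the eigenvalues of the tidal tensor $N^{-1}\nabla_i\nabla_jN$ are at most $\ell^{-2}$ in absolute value.

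Along a spatial geodesic with arc length $l$, the function $u=d\ln N/dl$ obeys $du/dl\le\ell^{-2}-u^2$. If $u<-1/\ell$ somewhere, then $u$ diverges at a finite distance, which is impossible. Applying this in both directions gives $|\nabla\ln N|\le1/\ell$.

A particle covers a proper distance of at most $N\,dt$ in time $dt$. Hence $|d(1/N)/dt|\le1/\ell$ along its path. If one of the particles starts where the lapse is $N_i$ and collides a time $\Delta t$ later, then

$$E_{c.m.}\le\frac{E^{(1)}+E^{(2)}}{N}\le\left(E^{(1)}+E^{(2)}\right)\left(\frac1{N_i}+\frac{\Delta t}{\ell}\right),\tag{21}$$

where $E^{(1)}$ and $E^{(2)}$ are the Killing energies. At a fixed tidal scale, a static accelerator therefore needs a time at least linear in $E_{c.m.}$. Theorem 1 needs only a logarithmic time.

## X. Example: star of constant density

Take the interior Schwarzschild solution of radius $R$ and density $\rho$. Put $Y=\sqrt{1-2Mr^2/R^3}$ and $Y_R=\sqrt{1-2M/R}$. Then

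$$N=\frac{3Y_R-Y}2,\qquad A=Y^2,\qquad\frac p\rho=\frac{Y-Y_R}{3Y_R-Y}.\tag{22}$$

The condition $v=1$ gives $Y=1/(3Y_R)$. This is a simple root, and it lies inside the star when $9M/4<R<3M$. The inequality $p<\rho$ holds everywhere when $Y_R>1/2$. So for

$$\frac83M<R<3M\tag{23}$$

the star has an inner light ring, and both energy conditions hold strictly in its interior. Moreover, $N\ge N(0)>1/4$.

To make the metric smooth, let the density decrease smoothly to zero in a surface layer of thickness $d$. Integrate the Tolman–Oppenheimer–Volkoff equation inwards from $p(R)=0$. In the layer, monotonicity of $\rho$ gives $0\le p\le\mathrm{const}\cdot d\,\rho$. In the core the lapse is still linear in $\sqrt A$, with coefficients that tend to those of (22) as $d\to0$. For small $d$, all the properties above therefore persist. Choose $r_*<R_0<R-d$.

In this static star, particles from rest at infinity always have $E_{c.m.}<8m$. After the arbitrarily small perturbation of Theorem 1, both $E_{c.m.}$ and $E_\infty$ are unbounded. The perturbed spacetime has lapse greater than $1/4$, is exactly Schwarzschild for $r\ge R$, and obeys the dominant and strong energy conditions everywhere.

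For $R=2.8M$, Eq. (22) gives $r_*\approx2.59M$ and $\Omega\approx0.19/M$. For one solar mass, the wave then multiplies the energy by $10^{19}$ in about $1.1\,\eta^{-1}$ milliseconds. The capture time must be added to this. It depends on $\eta$ and may be long, but it does not depend on the final energy.

## XI. Discussion and conclusion

Within small, spatially localized perturbations of spherical stars, a light ring is necessary and sufficient for unbounded collision energy. Table 1 compares the scenario with earlier ones.

| Scenario | Horizon | Naked singularity | Tuning that must improve as $E_{c.m.}$ grows | Time |
|---|---|---|---|---|
| [1] | yes | no | metric and particle | $\propto E_{c.m.}^2$ [11] |
| [12] | yes | no | particle | $\propto\ln E_{c.m.}$ |
| [2] | no | yes | metric | $\propto E_{c.m.}$ [11] |
| [3,5] | no | no | metric | $\propto E_{c.m.}$ |
| present paper | no | no | none | $\propto\ln E_{c.m.}$ |

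*Table 1. Scenarios of high energy collisions.*

The exact form of (8) is not essential for the acceleration. All multipliers in Sec. IV lie strictly inside the unit circle. Hence the attracting orbit, and the growth of $L$ near it, survive sufficiently small periodic changes of the metric, including a small detuning of the frequency. The tolerance depends on $\eta$ but not on the energy to be reached. The reflection symmetries of $\psi$ serve mainly to exhibit world lines that intersect exactly.

The approach is model-independent in the same sense as [5]. The metric is prescribed, and the stresses are read off from the Einstein equations. We have shown that they can obey the energy conditions, but we have not derived them from an equation of state. Back reaction and radiation of the particles are neglected, and for a given mass $m$ they must eventually stop the growth. It remains open whether the free oscillations of a specific matter model can supply the capture and the resonant wave, and how the criterion extends to rotating stars.
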